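\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\lra}{\longrightarrow}

\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On Fujita's semi-ampleness question for smooth fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 2$ we construct a family $f:X\to B$ of canonically polarized $n$-folds over a projective curve, with no singular fibre, such that $f_*\omega_{X/B}$ has a unitary flat summand with infinite monodromy. Hence $f_*\omega_{X/B}$ need not be semi-ample even when $f$ is smooth.
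\end{abstract}

\maketitle

\section{Introduction}

Let $f:X\to B$ be a fibration of a complex projective manifold over a smooth projective curve, and let $V=f_*\omega_{X/B}$ be its Hodge bundle. By a theorem of Fujita (\cite{F1}, see \cite{CD2} for a complete proof), $V$ is the direct sum of an ample bundle and a unitary flat bundle. Fujita asked in \cite{F2} whether $V$ is always semi-ample, that is, whether some positive power of $\cO_{\PP(V)}(1)$ is globally generated. This holds exactly when the flat summand has finite monodromy. Catanese and Dettweiler showed that it can fail for fibrations with singular fibres.

\bigskip

We answer the question for fibrations without singular fibres.

\begin{mainthm}
Let $n\geq 2$. There are a smooth projective curve $B$ and a smooth projective morphism $f:X\to B$, whose fibres are connected $n$-folds with ample canonical bundle, such that
$$ f_*\omega_{X/B}=U\oplus V', $$
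where $U$ is a unitary flat bundle of rank $5$ whose monodromy representation is irreducible and has infinite image. In particular $f_*\omega_{X/B}$ is not semi-ample.
\end{mainthm}

The example is explicit and starts from an arbitrary curve $C$ of genus two. The base $B$ is an \'etale cover of $C$, and for $n=2$ the threefold $X$ is a cyclic cover of degree $5$ of a blow-up of $B^3$ (see section \ref{family}).

\bigskip

The counterexamples of Catanese and Dettweiler \cite{CD1}, \cite{CD2}, \cite{CD3}, and the later ones of Lu \cite{Lu}, are families of cyclic covers of $\PP^1$. Over a complete base the branch points of such a family must collide, so singular fibres cannot be avoided. To our knowledge no smooth counterexample has appeared in any dimension. We refer to \cite{Ca} for a survey.

Our flat bundle $U$ is hypergeometric, like theirs, and we prove that its monodromy is infinite by passing to a Galois conjugate. This test is classical. It is used in \cite{CD3}, and for quantum representations and the Hitchin connection in \cite{Mas} and \cite{LPS}. The new step is to place $U$ in the Hodge bundle of a smooth family. We first write $U$ as the quotient of a sum of six line bundles, one for each Weierstrass point of $C$, by a line subbundle. The six odd theta functions then give six relative $2$-forms on $X$, and a quartic theta identity gives the one relation needed to obtain a map $U\to V$. Finally we extend the six forms to absolute $2$-forms, which forces this map to be flat.

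The forms are modelled on the integral formulas of Gaw\c{e}dzki \cite{Ga} for $\mathrm{SL}(2)$ conformal blocks, in genus two and at level three. The idea of turning conformal blocks into flat families of holomorphic forms of top degree was carried out in genus zero by Ramadas \cite{R}. The corresponding quantum representation of rank five has been studied by Deroin and March\'e \cite{DeMa}. No result on conformal blocks is used below. Covers of products of curves branched along diagonals go back to Kodaira \cite{Ko}; those closest to ours are the Heisenberg covers of Causin and Polizzi \cite{CP}.

\bigskip

The theorem does not cover $n=1$, the case of Kodaira fibrations. Our forms need two variables on the fibre, and we do not know whether the Hodge bundle of a Kodaira fibration is always semi-ample.

\section{Review of theta functions in genus two}

The facts recalled without proof in this section can be found in \cite{BL}.

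\subsection{Notation}

Let $C$ be a smooth projective curve of genus two, with Jacobian $J=\CC^2/\Lambda$, where $\Lambda=\ZZ^2+\tau\ZZ^2$. For $\epsilon,\delta\in\{0,1\}^2$ put
$$ \theta[\epsilon,\delta](u)=\sum_{k\in\ZZ^2+\epsilon/2}\exp\big(\pi i\,k\cdot\tau k+2\pi i\,k\cdot(u+\delta/2)\big). $$
We write $\theta=\theta[0,0]$, which is even, and $\theta_1,\dots,\theta_6$ for the six odd functions, those with $\epsilon\cdot\delta$ odd. For $\lambda=k'+\tau k\in\Lambda$ set
$$ j_\lambda(u)=\exp(-\pi i\,k\cdot\tau k-2\pi i\,k\cdot u). $$
Then
\begin{equation}\label{auto}
\theta(u+\lambda)=j_\lambda(u)\theta(u),\qquad \theta_i(u+\lambda)=\pm j_\lambda(u)\theta_i(u).
\end{equation}
The sign depends only on $i$ and $\lambda$, and is $+$ for $\lambda\in2\Lambda$.

We identify $C$ with the divisor $\{\theta=0\}\subset J$. Up to a nowhere vanishing factor, $\theta_i(u)$ equals $\theta(u+w_i)$ for a half period $w_i$. The images of $w_1,\dots,w_6$ in $J$ are the Weierstrass points of $C$, and we denote them by the same letters.

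Let $\widehat C=\{\theta=0\}\subset\CC^2$. This curve is smooth, and it is connected because $H_1(C,\ZZ)=\Lambda$. The Poincar\'e residue $\sigma$ of $du_1\wedge du_2/\theta$ is a nowhere vanishing holomorphic $1$-form on $\widehat C$, and
\begin{equation}\label{autosigma}
\sigma(x+\lambda)=j_\lambda(x)^{-1}\sigma(x).
\end{equation}
The base of our family is
$$ B=\widehat C/10\Lambda, $$
a connected \'etale cover of $C$ of degree $10^4$. We denote by $W_i\subset B$ the preimage of $w_i$.

\begin{lem}\label{nonzero}
Let $a,b$ be non-zero rational numbers. Then none of the functions $\theta(ay+bz)$ and $\theta_i(ay+bz)$ vanishes identically on $\widehat C^2$.
\end{lem}

\begin{proof}
The tangent direction of $\widehat C$ is not constant. So the map $(y,z)\mapsto ay+bz$ has rank two at some point, and its image contains an open subset of $\CC^2$.
\end{proof}

\subsection{Weights}

Let $(x,y,z)=(x_1,x_2,x_3)$ denote a point of $\widehat C^3$. Let $q$ be a rational quadratic form in three variables, with symmetric matrix $(q_{ab})$. We say that a meromorphic function or differential form on $\widehat C^3$ has \emph{weight} $q$ if translation by any $(k'_a+\tau k_a)_{a=1,2,3}\in(10\Lambda)^3$ multiplies it by
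$$ \exp\Big(-\pi i\sum_{a,b}q_{ab}\,k_a\cdot(\tau k_b+2x_b)\Big). $$
We write $q$ as a polynomial in $x,y,z$. Weights add under products, and an object of weight $0$ descends to $B^3$.

If $L$ is a linear combination of $x,y,z$ with coefficients in $\frac15\ZZ$, then $\theta(L)$ and $\theta_i(L)$ have weight $L^2$, by \eqref{auto}. The form $\sigma(x)$ has weight $-x^2$, by \eqref{autosigma}.

\subsection{An equation for the diagonal}

Let $\omega_1$ be a holomorphic $1$-form on $C$ with divisor $2w_1$. The function $H=\omega_1/\sigma$ is holomorphic on $\widehat C$, and $H(x)$ has weight $x^2$. The function
$$ e(x,y)=\frac{\theta_1(x-y)^2}{H(x)H(y)} $$
is a version of the square of the prime form.

\begin{lem}\label{prime}
The function $e(x,y)$ has weight $x^2+y^2-4xy$. Its divisor on $\widehat C^2$ is twice the divisor $\{x-y\in\Lambda\}$.
\end{lem}

\begin{proof}
The weight is $2(x-y)^2-x^2-y^2$. The divisor of $\theta_1(x-y)$ on $C\times C$ contains the diagonal, $\{w_1\}\times C$ and $C\times\{w_1\}$. It has degree $C\cdot C=2$ on the fibres of both projections. The residual effective divisor has degree $0$ on these fibres, so it is zero.
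\end{proof}

\subsection{A quartic relation}

We need the following form of Riemann's theta relation.

\begin{lem}\label{quartic}
There are signs $c_1,\dots,c_6\in\{\pm1\}$ such that, for all $u,u',u''\in\CC^2$, the sum
$$ \sum_{i=1}^6c_i\,\theta_i(u+u')\,\theta_i(u-u')\,\theta_i(u'')^2 $$
changes sign when $u'$ and $u''$ are exchanged.
\end{lem}

\begin{proof}
For $a\in(\ZZ/2)^2$ let
$$ \Theta_a(u)=\sum_{k\in\ZZ^2+a/2}\exp(2\pi i\,k\cdot\tau k+4\pi i\,k\cdot u), $$
and put $\Theta=(\Theta_a):\CC^2\to\CC^4$. Multiplying the series gives the addition formula
$$ \theta[\epsilon,\delta](u+u')\,\theta[\epsilon,\delta](u-u')=S_{\epsilon,\delta}\big(\Theta(u),\Theta(u')\big), $$
where $S_{\epsilon,\delta}(\xi,\eta)=\sum_a(-1)^{a\cdot\delta}\xi_a\eta_{a+\epsilon}$.

Each of the three non-zero $\epsilon$ splits $(\ZZ/2)^2$ into two pairs $\{a,a+\epsilon\}$, and so determines two complementary $2\times2$ minors of the matrix $(\xi,\eta)$. There are two $\delta$ with $\epsilon\cdot\delta$ odd. The two corresponding forms $S_{\epsilon,\delta}$ are, up to sign, the sum and the difference of these minors. Write $S_i$ for the form attached to $\theta_i$. The Laplace expansion of a $4\times4$ determinant now gives signs $c_i$ with
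$$ \sum_ic_i\,S_i(\xi,\eta)\,S_i(\xi',\eta')=2\det(\xi,\eta,\xi',\eta'). $$
Since $S_i(\Theta(0),\Theta(u''))=-\theta_i(u'')^2$, the sum in the lemma equals
$$ -2\det\big(\Theta(u),\Theta(u'),\Theta(0),\Theta(u'')\big), $$
which is antisymmetric in $u'$ and $u''$.
\end{proof}

\section{The Hodge bundle and its flat summands}

\subsection{General set-up}

Let $f:X\to B$ be a smooth projective morphism of relative dimension $n$. The Hodge bundle $V=f_*\Omega^n_{X/B}$ is a holomorphic subbundle of $R^nf_*\CC\otimes\cO_B$. The Gauss--Manin connection $\nabla$ induces an $\cO_B$-linear map
$$ \gamma:V\lra R^1f_*\Omega^{n-1}_{X/B}\otimes K_B. $$
Up to sign, $\gamma$ is the connecting homomorphism of the sequence
$$ 0\lra f^*K_B\otimes\Omega^{n-1}_{X/B}\lra\Omega^n_X\lra\Omega^n_{X/B}\lra0 $$
(see \cite{Ka}, section 1.4). Thus $\gamma$ kills every section of $V$ over an open set $B'\subset B$ which is induced by a holomorphic $n$-form on $f^{-1}(B')$.

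\subsection{Flatness and semi-ampleness}

The next lemma is a standard consequence of the curvature computations of Griffiths \cite{Gr}.

\begin{lem}\label{criterion}
Let $\UU$ be an irreducible unitary local system on $B$, and let $U=\UU\otimes\cO_B$. If $\varphi:U\to V$ is a non-zero holomorphic map with $\gamma\circ\varphi=0$, then $\varphi$ is flat and identifies $U$ with a direct summand of $V$.
\end{lem}

\begin{proof}
Consider the flat hermitian form $Q(\alpha,\beta)=i^{n^2}\int\alpha\wedge\overline\beta$ on the primitive part of $R^nf_*\CC$. It is positive definite on $V$. Let $(s_k)$ be a local flat orthonormal frame of $U$, and let $\zeta$ be a local coordinate. The function $\nu=\sum_kQ(\varphi s_k,\varphi s_k)$ does not depend on the frame, so it is defined on all of $B$. We have
$$ \frac{\partial^2\nu}{\partial\zeta\,\partial\overline\zeta}=\sum_kQ\big(\nabla_{\partial/\partial\zeta}\,\varphi s_k,\nabla_{\partial/\partial\zeta}\,\varphi s_k\big). $$
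Since $\gamma\circ\varphi=0$, the sections $\nabla_{\partial/\partial\zeta}\,\varphi s_k$ lie in $V$. So $\nu$ is subharmonic, hence constant, and these sections vanish. Therefore $\varphi$ comes from a morphism of local systems, which is injective because $\UU$ is irreducible.

As $Q$ is definite on $\varphi(\UU)$, the $Q$-orthogonal projection onto $\varphi(\UU)$ is defined, and it is a morphism of local systems. It restricts to a holomorphic retraction $V\to\varphi(U)$.
\end{proof}

\begin{prop}[\cite{CD2}, section 2]\label{semiample}
A unitary flat bundle on a smooth projective curve is semi-ample if and only if its monodromy group is finite.
\end{prop}

\section{Monodromy for a family of $7$-pointed rational curves}

Write $C$ as $s^2=R(t)$ with $R(t)=\prod_{i=1}^6(t-t_i)$, where $t_i=t(w_i)\in\CC$. Let $T=\CC\setminus\{t_1,\dots,t_6\}$. Take rational numbers $\mu,\mu_0\in(0,1)$ such that $m=6\mu+\mu_0$ is an integer. For $t\in T$ the multivalued function
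$$ R(r)^{-\mu}(r-t)^{-\mu_0} $$
of $r$ defines a local system of rank one on $\PP^1\setminus\{t_1,\dots,t_6,t\}$. As $t$ varies, its first cohomology groups form a local system $\HH(\mu,\mu_0)$ of rank $5$ on $T$, the Jordan--Pochhammer system. We recall two classical results.

\begin{prop}[\cite{DM}, section 2]\label{hodge}
The system $\HH(\mu,\mu_0)$ carries a flat hermitian form of signature $(m-1,6-m)$. The part of type $(1,0)$ of its fibre at $t$ consists of the forms
$$ p(r)R(r)^{-\mu}(r-t)^{-\mu_0}dr, $$
where $p$ is a polynomial of degree at most $m-2$. On this part the hermitian form is, up to a constant, the $L^2$ product.
\end{prop}

\begin{prop}[see \cite{DR}]\label{matrices}
Put $\alpha=e^{-2\pi i\mu}$ and $\beta=e^{-2\pi i\mu_0}$. Up to duality and the numbering of the points, the monodromy of $\HH(\mu,\mu_0)$ around $t_1,\dots,t_6$ is induced, on the quotient of $\bigoplus_{j=1}^6\CC\varepsilon_j$ by a line of fixed vectors, by the operators
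$$ M_i\varepsilon_j=\begin{cases}\varepsilon_j+\beta(\alpha-1)\varepsilon_i&\text{if }j<i,\\ \alpha\beta\,\varepsilon_i&\text{if }j=i,\\ \varepsilon_j+(\alpha-1)\varepsilon_i&\text{if }j>i.\end{cases} $$
\end{prop}

From now on $\HH=\HH(\frac9{10},\frac35)$. Here $m=6$, so $\HH$ is unitary and entirely of type $(1,0)$. Let $\Gamma$ be its monodromy group.

\begin{prop}\label{infinite}
The group $\Gamma$ is infinite, and each of its subgroups of finite index acts irreducibly on $\CC^5$.
\end{prop}

\begin{proof}
Both assertions are unaffected by duality. The number $\alpha$ is a primitive tenth root of unity and $\alpha\beta=-1$. So $M_i$ is a reflection of order two with root $\varepsilon_i$. For $i\ne j$, the product $M_iM_j$ acts on $\CC\varepsilon_i\oplus\CC\varepsilon_j$ with determinant $1$ and trace
$$ -2+\beta(\alpha-1)^2=-\alpha-\alpha^{-1}, $$
and it acts trivially modulo this plane. Hence $M_iM_j$ has order $5$ on $\CC^5$.

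We first show that $\Gamma$ is irreducible. An invariant subspace containing one root contains all of them, and so is $\CC^5$. An invariant subspace containing no root is fixed pointwise. As $\Gamma$ is unitary, such a subspace is orthogonal to all the roots, and so is zero.

Next, the automorphism $\alpha\mapsto\alpha^7$ of $\QQ(\alpha)$ transforms $\HH$ into $\HH(\frac3{10},\frac15)$. This conjugate is again irreducible, and by Proposition \ref{hodge} it preserves a hermitian form of signature $(1,4)$. If $\Gamma$ were finite, the conjugate would also preserve a definite form. By Schur's lemma the two forms would be proportional, which is absurd. So $\Gamma$ is infinite.

Finally, suppose that a subgroup $\Gamma'$ of finite index is reducible. We may assume that $\Gamma'$ is normal. Since $5$ is prime, Clifford's theorem shows that either $\Gamma'$ is scalar or $\Gamma$ permutes five independent lines. In the first case $\Gamma'$ is finite, because its determinants are $\pm1$, and this is impossible. In the second case each $M_i$ is either diagonal, or exchanges two of the lines and fixes the others pointwise. The product of two such reflections has order at most $4$, unless they exchange the same two lines. So all the $M_i$ exchange the same two lines, which contradicts the irreducibility of $\Gamma$.
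\end{proof}

\section{Infinite monodromy over $B$}

The degree of $K_B$ is divisible by $5$. We can therefore fix a line bundle $\cL$ on $B$ and an isomorphism $\cL^{5}\cong K_B^{-3}$. We define $U$ by the exact sequence
\begin{equation}\label{defU}
0\lra\cL\lra\bigoplus_{i=1}^6\cL(W_i)\lra U\lra0,
\end{equation}
where the first map is $\ell\mapsto(\ell,\dots,\ell)$. Since the $W_i$ are disjoint, $U$ is a vector bundle of rank $5$.

\begin{prop}\label{flatU}
The bundle $U$ is associated with an irreducible unitary local system on $B$ with infinite monodromy group.
\end{prop}

\begin{proof}
We prove this for the dual $U^\vee=\cL^{-1}\otimes N$, where
$$ N=\Big\{(a_i)\in\bigoplus_i\cO_B(-W_i)\ :\ \sum_ia_i=0\Big\}. $$
The map $(a_i)\mapsto p(r)=\sum_ia_iR(r)/(r-t_i)$ identifies $N$ with the sheaf of polynomials $p\in\cO_B[r]$ of degree at most $4$ such that $p(t_i)$ vanishes on $W_i$ for each $i$.

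We regard $t$ as a function on $B$, and put $B^0=t^{-1}(T)$. This is a finite \'etale cover of $T$. By Proposition \ref{hodge}, the restriction of $N$ to $B^0$ is the flat bundle associated with $t^*\HH$, with the flat metric
$$ \|p\|^2=\int_\CC|p(r)|^2\,|R(r)|^{-9/5}\,|r-t|^{-6/5}\,dA(r), $$
where $dA$ is Lebesgue measure. The $1$-form $dt/s$ vanishes only over $t=\infty$. Away from these points we give $\cL^{-1}$ the flat metric for which the local fifth roots of $(dt/s)^3$ have norm $1$. Its monodromy consists of fifth roots of unity. We obtain a flat metric on $U^\vee$ over $B^0$, whose monodromy is irreducible and infinite by Proposition \ref{infinite}. It remains to extend this flat structure to $B$.

We claim that near each point of $B\setminus B^0$ the Gram matrix of a holomorphic frame of $U^\vee$ is bounded, together with its inverse.

At a point of $W_i$ choose a coordinate $\zeta$ with $t-t_i=\zeta^2$. The metric of $\cL^{-1}$ is smooth there. A frame of $N$ is given by $p_0=\zeta$ and $p_k=(r-t_i)^k$ for $1\le k\le4$. The substitution $r=t_i+\zeta^2\rho$ shows that, as $\zeta\to0$,
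$$ \|p_0\|^2\lra|R'(t_i)|^{-9/5}\int_\CC|\rho|^{-9/5}|\rho-1|^{-6/5}\,dA(\rho), $$
which is finite and positive. The Gram matrix of $p_1,\dots,p_4$ tends to the positive definite matrix obtained by putting $t=t_i$ in the integrals, which still converge. For $k\geq1$ the product of $p_0$ and $p_k$ is $O(|\zeta|\log|\zeta|^{-1})$. This proves the claim at $W_i$.

At a point over $t=\infty$ a frame of $N$ is $1,r,\dots,r^4$. For a fixed $p$ of degree at most $4$ we have $|p|^2|R|^{-9/5}=O(|r|^{-14/5})$ at infinity. It follows that
$$ |t|^{6/5}\|p\|^2\lra\int_\CC|p|^2|R|^{-9/5}\,dA<\infty\qquad\text{as }t\to\infty. $$
Indeed, the disc $|r-t|<|t|/2$ contributes $O(|t|^{-4/5})$, and dominated convergence applies outside it. A local generator of $\cL^{-1}$ is a fifth root of $(t\,dt/s)^3$, and has norm $|t|^{3/5}$. This proves the claim over $\infty$.

Now work on a small punctured disc around a point of $B\setminus B^0$. Choose a multivalued flat orthonormal frame which diagonalizes the local monodromy, and express a holomorphic frame of $U^\vee$ in it. By the claim, the resulting matrix and its inverse are bounded. A bounded holomorphic function which is multiplied by a constant of modulus one, different from $1$, after a turn around the puncture tends to $0$ at the puncture. So a non-trivial eigenvalue of the monodromy would make the determinant tend to $0$. The local monodromy is therefore trivial, and the matrix extends to an invertible holomorphic matrix on the disc.
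\end{proof}

\section{Infinite monodromy for smooth families}

\subsection{A family of surfaces}\label{family}

On $\widehat C^3$ we put
$$ v=\frac{x+y+2z}{5},\qquad q_0=x^2+y^2+3z^2-10v^2, $$
so that
\begin{equation}\label{fiveq}
5q_0=3x^2+3y^2+7z^2-4xy-8xz-8yz.
\end{equation}
Fix a non-zero rational section $\ell_0$ of $\cL$, and write $\ell_0^5=g\,\sigma^{-3}$ on $\widehat C$. The function $g(z)$ has weight $-3z^2$, and its divisor is divisible by $5$. By Lemma \ref{prime} and \eqref{fiveq}, the function
$$ G=\frac{g(z)}{e(x,y)\,e(x,z)^2\,e(y,z)^2} $$
has weight $-5q_0$. The function
$$ h=\frac{\theta(2v-z)\,\theta(x-v)^2\,\theta(y-v)^2\,\theta(z-v)^2}{H(x)H(y)} $$
has weight
\begin{equation}\label{weightsum}
10v^2-4v(x+y+2z)+x^2+y^2+3z^2=q_0.
\end{equation}
It is not zero, by Lemma \ref{nonzero} applied on $\{x=z\}$. Hence $h^5G$ is a non-zero rational function on $B^3$.

Let $D_{xy},D_{xz},D_{yz}\subset B^3$ be the preimages of the three diagonal divisors of $C^3$, and let $Z$ be the preimage of the small diagonal. Let $Y$ be the blow-up of $B^3$ along $Z$. We define $X$ as the normalization of $Y$ in the field obtained by adjoining a root $\psi$ of
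\begin{equation}\label{defX}
\psi^5=h^5G.
\end{equation}
The coordinate $z$ gives a projective morphism $f:X\to B$.

\begin{prop}\label{smooth}
The morphism $f$ is smooth. Its fibres are connected surfaces with ample canonical bundle.
\end{prop}

\begin{proof}
Near a point of $Z$ choose a local coordinate $\kappa$ on $C$, and put
\begin{equation}\label{coords}
\xi=\kappa(x)-\kappa(z),\qquad\eta=\kappa(y)-\kappa(z),\qquad\zeta=\kappa(z).
\end{equation}
In these coordinates $Z=\{\xi=\eta=0\}$, and the three divisors are $\xi=\eta$, $\xi=0$ and $\eta=0$. So $Y$ is smooth over $B$, and the strict transforms of the three divisors are disjoint and smooth over $B$. Let $D$ be their union.

By Lemma \ref{prime}, the orders of $h^5G$ along these strict transforms are $-2$, $-4$ and $-4$ modulo $5$. Its order along each exceptional component is $-10\equiv0$ modulo $5$, and its order along any other prime divisor is also divisible by $5$. Thus $X\to Y$ is \'etale outside $D$. Near $D$ it is obtained by extracting a fifth root of a local equation of $D$. It follows that $f$ is smooth. Its fibres are connected, since they are totally ramified over $D$.

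Let $b\in B$ have image $c\in C$. The fibre $Y_b$ is a finite \'etale cover of the blow-up of $C\times C$ at $(c,c)$. On this blow-up let $E$ be the exceptional curve, and let $F_1,F_2,\Delta$ be the strict transforms of $\{c\}\times C$, $C\times\{c\}$ and the diagonal. The canonical class of $X_b$ is numerically the pull-back, under a finite map, of
$$ K+\tfrac45(F_1+F_2+\Delta)\equiv\tfrac{14}5(F_1+F_2)+\tfrac45\Delta+5E. $$
This effective $\QQ$-divisor has degrees $\frac{11}5,\frac{11}5,\frac{13}5,\frac75$ on $F_1,F_2,\Delta,E$, and its support meets every other curve. It is ample by the Nakai--Moishezon criterion.
\end{proof}

\subsection{Six two-forms}

For $1\le i\le6$ we define holomorphic $1$-forms on $\widehat C^3$ by
\begin{align*}
a_i(x)&=\theta_i(x-z)\,\theta_i(2v-z-x)\,\sigma(x),\\
b_i(x)&=\theta(2v-z)\,\theta_i(x-v)^2\,\sigma(x)-\theta(2v-x)\,\theta_i(z-v)^2\,\sigma(z).
\end{align*}
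The forms $a_i(y)$ and $b_i(y)$ are obtained by exchanging $x$ and $y$, which does not change $v$. We put
$$ \Xi_i=b_i(x)\wedge a_i(y)+a_i(x)\wedge b_i(y). $$
Modulo $\sigma(z)$ we have
\begin{equation}\label{relative}
\Xi_i\equiv\theta(2v-z)\,P_i\ \sigma(x)\wedge\sigma(y),
\end{equation}
where
\begin{align*}
P_i={}&\theta_i(x-v)^2\,\theta_i(y-z)\,\theta_i(2v-z-y)\\
&+\theta_i(y-v)^2\,\theta_i(x-z)\,\theta_i(2v-z-x).
\end{align*}

\begin{lem}\label{P}
The functions $P_i$ have the following properties.
\begin{enumerate}
\item $\theta(2v-z)P_i$ is not identically zero.
\item $P_i$ vanishes where $x-z\in\Lambda$ and $y-z\in\Lambda$.
\item $P_i$ vanishes where $z\in w_i+\Lambda$.
\item $\sum_ic_iP_i=0$.
\end{enumerate}
\end{lem}

\begin{proof}
On $\{x=z\}$ the function $\theta(2v-z)P_i$ equals
$$ \theta\Big(\frac{2y+z}5\Big)\,\theta_i\Big(\frac{2z-y}5\Big)^2\,\theta_i(y-z)\,\theta_i\Big(\frac{z-3y}5\Big). $$
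As $\widehat C^2$ is connected, (1) follows from Lemma \ref{nonzero}. Part (2) holds because $\theta_i$ vanishes on $\Lambda$. If $z\in w_i+\Lambda$, then $\theta_i(x-z)$ and $\theta_i(y-z)$ are multiples of $\theta(x)=0$ and $\theta(y)=0$, which gives (3). Part (4) is Lemma \ref{quartic} with $u=v-z$, $u'=y-v$ and $u''=x-v$.
\end{proof}

\begin{lem}\label{Xi}
The form $\Xi_i$ has weight $q_0$. For every $\lambda\in\Lambda$, its pull-back to each of the surfaces $\{x=z+\lambda\}$, $\{y=z+\lambda\}$ and $\{x=y+\lambda\}$ is zero.
\end{lem}

\begin{proof}
Both terms of $b_i(x)$ have weight $6v^2-4v(x+z)+x^2+z^2$. The form $a_i(y)$ has weight $4v^2-4v(y+z)+y^2+2z^2$. The sum is $q_0$ by \eqref{weightsum}, and it is symmetric in $x$ and $y$. This proves the first assertion.

For the second, treat $v$ for a moment as an independent parameter. Since $j_\lambda$ is the exponential of an affine function,
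$$ \frac{j_\lambda(x-z)\,j_\lambda(x+z-2v)}{j_\lambda(x)}=\frac{j_\lambda(x-v)^2}{j_\lambda(x)}=j_\lambda(x-2v). $$
By \eqref{auto} and \eqref{autosigma} we get, for fixed $z$ and $v$,
\begin{equation}\label{shift}
a_i(x+\lambda)=j_\lambda(x-2v)\,a_i(x),\qquad b_i(x+\lambda)=j_\lambda(x-2v)\,b_i(x).
\end{equation}
These identities involve no differential of $v$, so they remain true when a function is substituted for $v$.

The formulas for $a_i(x)$ and $b_i(x)$ give zero when $x=z$. By \eqref{shift}, both forms pull back to zero on $\{x=z+\lambda\}$, and so does $\Xi_i$. The same argument applies to $\{y=z+\lambda\}$. On $\{x=y+\lambda\}$ the pull-back of $\Xi_i$ is
$$ j_\lambda(y-2v)\big(b_i(y)\wedge a_i(y)+a_i(y)\wedge b_i(y)\big), $$
which is zero.
\end{proof}

The form $\Xi_i/h$ has weight $0$, so it is a rational $2$-form on $B^3$. We obtain rational $2$-forms
$$ \Phi_i=\psi\cdot\Xi_i/h $$
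on $X$. Locally $\Phi_i=G^{1/5}\,\Xi_i$ for a determination of the root.

\begin{prop}\label{holomorphic}
Let $\ell$ be a holomorphic section of $\cL$ over an open set $B'\subset B$. Then $(\ell/\ell_0)\,\Phi_i$ is a holomorphic $2$-form on $f^{-1}(B')$.
\end{prop}

\begin{proof}
We may assume that $\ell$ generates $\cL$. Then $(\ell/\ell_0)^5g$ is a unit, so our form is locally a unit times
$$ e(x,y)^{-1/5}\,e(x,z)^{-2/5}\,e(y,z)^{-2/5}\ \Xi_i. $$
Since $X$ is smooth, it is enough to exclude poles at general points over $D$ and over the exceptional divisor of $Y$.

Let $\delta=0$ be a local equation of $D$ at a general point, and let $\delta=\varpi^5$ on $X$. By Lemma \ref{Xi} we can write $\Xi_i=d\delta\wedge\Xi'+\delta\,\Xi''$ with $\Xi'$ and $\Xi''$ holomorphic. The factor in front of $\Xi_i$ is a unit times $\delta^{-k/5}$, with $k=2$ or $k=4$. The form
$$ \delta^{-k/5}\,\Xi_i=5\varpi^{4-k}d\varpi\wedge\Xi'+\varpi^{5-k}\,\Xi'' $$
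is holomorphic.

Near $Z$ we use the coordinates \eqref{coords} and write
$$ \Xi_i=A\,d\xi\wedge d\eta+d\zeta\wedge(A_1\,d\xi+A_2\,d\eta). $$
By \eqref{relative} and Lemma \ref{P} (2), $A$ vanishes on $Z$. By Lemma \ref{Xi}, we have $A_2=0$ on $\{\xi=0\}$, $A_1=0$ on $\{\eta=0\}$, and $A_1+A_2=0$ on $\{\xi=\eta\}$. Hence $\xi A_1+\eta A_2$ is divisible by $\xi\eta(\xi-\eta)$. In the chart $\eta=\xi\rho$ of the blow-up,
$$ \Xi_i=\xi A\,d\xi\wedge d\rho+d\zeta\wedge\Big(\frac{\xi A_1+\eta A_2}{\xi}\,d\xi+\xi A_2\,d\rho\Big), $$
and all three coefficients are divisible by $\xi^2$. At a general point of the exceptional divisor $\{\xi=0\}$, the factor in front of $\Xi_i$ is a unit times $\xi^{-2/5-4/5-4/5}=\xi^{-2}$. So there is no pole there either.
\end{proof}

\subsection{Proof of the Theorem}

First let $n=2$, and take the family $f:X\to B$ of Proposition \ref{smooth}. By Proposition \ref{holomorphic} we can define holomorphic maps
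$$ \varphi_i:\cL\lra V=f_*\Omega^2_{X/B} $$
by sending $\ell$ to the relative form induced by $(\ell/\ell_0)\Phi_i$. As this relative form comes from an absolute one, $\gamma\circ\varphi_i=0$.

We now apply \eqref{relative} and Lemma \ref{P}. By part (1), $\varphi_i\neq0$. By part (3), the relative form $\varphi_i(\ell)$ vanishes on a dense open subset of each fibre over $W_i$, hence on the whole fibre. Since the fibres and $W_i$ are reduced, $\varphi_i$ extends to a holomorphic map $\cL(W_i)\to V$. By part (4), $\sum_ic_i\varphi_i=0$ on $\cL$. In view of \eqref{defU}, the map
$$ \bigoplus_{i=1}^6\cL(W_i)\lra V,\qquad(\ell_1,\dots,\ell_6)\longmapsto\sum_ic_i\,\varphi_i(\ell_i) $$
therefore factors through a non-zero map $\varphi:U\to V$. The map of vector bundles $\gamma\circ\varphi$ vanishes outside the $W_i$, hence everywhere.

By Proposition \ref{flatU}, the bundle $U$ is unitary flat, with irreducible and infinite monodromy. By Lemma \ref{criterion} it is a direct summand of $V$. It is not semi-ample, by Proposition \ref{semiample}. A quotient of a semi-ample bundle is semi-ample, so $V$ is not semi-ample either.

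For $n>2$ we take $X\times C^{n-2}\to B$. This morphism is smooth and projective, and its fibres are connected with ample canonical bundle. Its Hodge bundle is $V\otimes H^0(C,K_C)^{\otimes(n-2)}$, which again has $U$ as a direct summand. \qed

\begin{rem}
By Lemma \ref{criterion}, the flat structure of $U$ is the restriction of the Gauss--Manin connection. Thus, for $n=2$, the local system $R^2f_*\CC$ contains a subsystem of rank $5$ which consists of classes of type $(2,0)$ and has infinite monodromy. By Proposition \ref{infinite}, this subsystem stays irreducible, with infinite monodromy, after every finite base change.
\end{rem}

\end{document}
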